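\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\def\un{{\bf 1}}
\def\dom{\backslash}
\def\sur{\overline}
\def\Res{{\rm Res}}
\def\Ind{{\rm Ind}}
\def\Inf{{\rm Inf}}
\def\Def{{\rm Def}}
\def\Iso{{\rm Iso}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Ker{{\rm Ker}}
\def\Tr{{\rm Tr}}
\def\op{^{\rm op}}
\def\Q{\mathbb{Q}}
\def\OO{{\cal O}}
\def\RR{{\cal R}}
\def\FF{{\cal F}}
\def\II{{\cal I}}
\def\XX{{\cal X}}
\def\AAA{{\cal A}}
\def\normal{\trianglelefteq}
\def\pf{\par\medskip\noindent{\bf Proof~: }}
\def\endpf{\nolinebreak\hfill$\square$\par\bigskip}

\numberwithin{equation}{section}
\newcounter{prop}[section]
\renewcommand{\theprop}{\thesection.\arabic{prop}}
\newenvironment{result}[1]{\refstepcounter{prop}\par\medskip\noindent
{\bf\theprop.\ #1.}\ \itshape}{\par\smallskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Evaluations of simple biset functors}
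\smallskip
\centerline{\Large\bf in positive characteristic}
\vspace{1cm}

\begin{footnotesize}
{\bf Abstract~:} Over a field of characteristic $p>0$, we prove a closed formula for the evaluation of the simple biset functor $S_{H,V}$ at every finite group~$G$, assuming only that $H$ has no non-trivial normal $p$-subgroup (a weaker condition suffices). The formula is a sum of relative traces. It involves rational characters of $p$-groups and one simple module, attached to a group which may be larger than the minimal group~$H$. It decides when the evaluation vanishes and gives the dimensions of the corresponding simple modules of the double Burnside algebra.

\bigskip\par
{\bf AMS Subject Classification~:} 19A22, 20C20, 20J15.\par
{\bf Key words~:} biset, Burnside ring, simple functor, relative trace.
\end{footnotesize}


\section{Introduction}
\noindent
Let $k$ be a field. A {\it biset functor\/} over $k$ assigns a $k$-vector space to every finite group and a linear map to every finite biset, compatibly with disjoint unions and products of bisets. Bouc \cite{Bo1} showed that a simple biset functor is determined by its minimal group $H$ and by its value $V$ there, which is a simple $k\Out(H)$-module. This functor is denoted by~$S_{H,V}$. As $(H,V)$ varies, the non-zero spaces $S_{H,V}(G)$ are exactly the simple modules of the double Burnside algebra $kB(G,G)$. So one wants to know which of these spaces vanish and how large the others are.

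Bouc, Stancu and Th\'evenaz expressed $\dim S_{H,V}(G)$ by means of the rank of a bilinear form \cite{BST1}; see also \cite{BD} and \cite{Ro}. In \cite{BST2} they considered the problem of finding a closed formula. They solved it when all the sections $(T,S)$ of $G$ with $T/S\cong H$ are minimal, in which case the evaluation is the direct sum of the relative traces $\Tr_1^{N_G(T,S)/T}(V)$. In characteristic zero, Bouc obtained formulas with no restriction on~$G$ for primitive modules \cite{Bo1}, and for the trivial module when $H$ is a $B$-group \cite{Bo2} or has prime power order~\cite{Bo5}. In characteristic~$p$, he treated the composition factors of the functor of rational representations on $p$-groups~\cite{Bo3}. For a general group $G$ of order divisible by~$p$, we know of no published formula even for $H=\un$, where the problem is to find the rank modulo $p$ of the matrix of double coset numbers $|A\dom G/B|$.

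In this paper, $k$ has characteristic $p>0$ and $G$ is arbitrary. Suppose that $O_p(H)=\un$. We show that there are a finite group $\Gamma$ and a simple $k\Out(\Gamma)$-module $U$ such that, for every finite group~$G$,
\begin{equation}\label{intro}
S_{H,V}(G)\;\cong\;\bigoplus_K \Tr_1^{A_K}(\RR_K\otimes U)\,.
\end{equation}
Here $K$ runs over an explicit set of classes of $p$-perfect subgroups of $G\times\Gamma$, the group $A_K\leq\Out(\Gamma)$ is the stabilizer of the class of~$K$, and $\RR_K$ is described by rational characters of a Sylow $p$-subgroup of $N_{G\times\Gamma}(K)/K$. For a given~$H$, this covers every $V$ and every prime not dividing the order of the Fitting subgroup of~$H$.

The main idea is to leave the minimal group. In characteristic~$p$, there is a {\it largest\/} group $\Gamma$, in a suitable class of extensions, on which the functor has a non-zero ``top part''~$U$. Bisets act on $U$ through their numbers of fixed points, and this turns the evaluation problem into a question about a commutative algebra. We call $(\Gamma,U)$ an {\it anchor\/} of the functor. The idea was suggested by the Green correspondence for Young modules and by Knop's tensor categories~\cite{Kn}, but neither is used in the proofs.

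The hypothesis $O_p(H)=\un$ can be weakened (Definition~\ref{reduced}), but we do not treat all simple functors. In particular, our method does not apply if $p$ divides $|Z(H)|$. We give the anchor explicitly when $V$ is primitive and when $H$ is a simple group. In general, it is found by a finite computation which does not depend on~$G$.

Section 3 contains some results on deflation numbers. They are used in Section~4 to describe the commutative algebra just mentioned, and in Section~5 to prove that anchors exist. In Section~6 we prove~(\ref{intro}), a criterion for vanishing, and a purely numerical version of the formula. Section~7 is devoted to special cases and examples.


\section{Preliminaries}
\noindent
Our reference for bisets and Burnside rings is~\cite{Bo2}. All groups are finite, $k$ is a field of characteristic~$p>0$, and $\OO=\mathbb Z_{(p)}$. Congruences are modulo~$p\OO$. If $M$ is a $kA$-module, then $\Tr_1^A(M)$ is the image of $\sum_{a\in A}a$ on~$M$.

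A group $K$ is {\it $p$-perfect\/} if $K=O^p(K)$. If $K=O^p(X)$, then $C_X(K)$ is nilpotent, because it is a $p$-group modulo the central subgroup $Z(K)$. Its Sylow $p$-subgroup is normal in~$X$, and $X$ acts on it through the $p$-group $X/K$. Therefore
\begin{equation}\label{centre}
p\nmid|Z(X)|\quad\Longleftrightarrow\quad p\nmid|C_X(O^p(X))|\,.
\end{equation}

For $a\in\Q B(G)$ and $X\leq G$, let $|a^X|$ be the {\it mark\/} of $a$ at~$X$, that is, its number of $X$-fixed points. If $\mu$ is the M\"obius function of the lattice of subgroups, the coefficient of $[G/X]$ in $a$ is
\begin{equation}\label{coefficient}
\frac{1}{|N_G(X):X|}\sum_{X\leq Y\leq G}\mu(X,Y)\,|a^Y|\,.
\end{equation}
If $a\in\OO B(G)$, then $|a^X|\equiv|a^{O^p(X)}|$. Let $e_X^G$ be the idempotent with mark 1 at the conjugates of~$X$ and mark 0 elsewhere. For $N\normal G$, the {\it deflation number\/}
$$m_{G,N}=\frac1{|G|}\sum_{XN=G}|X|\,\mu(X,G)$$
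satisfies $\Def^G_{G/N}e_G^G=m_{G,N}\,e_{G/N}^{G/N}$. We have $m_{G,M}=m_{G,N}\,m_{G/N,M/N}$ if $N\leq M\normal G$. If $N$ is an abelian minimal normal subgroup with $c$ complements, then $m_{G,N}=1-c/|N|$. Finally, $m_{G,G}$ is $\varphi(|G|)/|G|$ if $G$ is cyclic and 0 otherwise. See Chapter~5 of~\cite{Bo2}.

For a $p$-perfect subgroup $K$ of~$G$, let $f_K^G$ be the idempotent with mark 1 at the subgroups $X$ such that $O^p(X)$ is conjugate to~$K$, and mark 0 elsewhere. It lies in $\OO B(G)$ by a theorem of Dress~\cite{Dr}. We put $f_X=f^X_{O^p(X)}$. Its restriction to $Y\leq X$ is $f_Y$ if $Y\geq O^p(X)$, and is zero otherwise. Let $B_p(W)\subseteq B(W)$ be the span of the sets $W/Q$, where $Q$ is a $p$-subgroup. The following is standard.

\begin{result}{Lemma}\label{Dress}
The elements $\Ind_X^Gf_X$, for $X\leq G$ up to conjugation, form a basis of $\OO B(G)$. If $K\leq G$ is $p$-perfect, $M=N_G(K)$ and $W=M/K$, then taking $K$-fixed points is an isomorphism of algebras $f_K^G\,\OO B(G)\to\OO B_p(W)$. Its inverse is $a\mapsto\Ind_M^G(f_K^M\cdot\Inf_W^Ma)$ and maps $[M/X]$ to $\Ind_X^Gf_X$.
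\end{result}

\pf
The coefficient of $[X/X]$ in $f_X$ is 1, which gives the first assertion. The basis elements with $O^p(X)=K$ span $f_K^G\,\OO B(G)$. For such an~$X$ and for $K\leq Y\leq M$, the mark of $\Ind_X^Gf_X$ at $Y$ counts the cosets $gX$ with $K\leq Y^g\leq X$. This condition forces $K^g=K$, so the mark is $|(M/X)^Y|$. The rest follows.
\endpf

For $S\normal X$, let $\nu(X,S)\in\OO$ be the mark of $\Def^X_{X/S}f_X$ at~$X/S$. Put $K=O^p(X)$. Since $f_X=\sum_{K\leq Y\leq X}|X:Y|^{-1}\Ind_Y^Xe_Y^Y$, we have
\begin{equation}\label{nu}
\nu(X,S)=\sum_{Y\geq K,\;YS=X}\frac{m_{Y,Y\cap S}}{|X:Y|}\,.
\end{equation}
In particular $\nu(X,S)=m_{X,S}$ if $S\leq K$. The mark of $\Def^X_{X/S}f_X$ at $Y/S$ is $\nu(Y,S)$ if $Y\geq KS$, and is zero otherwise. Hence
\begin{equation}\label{nu-cong}
\nu(Y,S)\equiv\nu(X,S)\qquad\hbox{for }KS\leq Y\leq X\,.
\end{equation}

We identify $B(G,H)$ with $B(G\times H)$. Thus $\Iso_\alpha=[(H\times H)/\Delta_\alpha]$, where $\Delta_\alpha=\{(\alpha(h),h)\mid h\in H\}$ is the {\it graph\/} of $\alpha\in\Aut(H)$. A homomorphism $\phi:T\to X$ defines two opposite bisets $\phi_*\in B(X,T)$ and $\phi^*\in B(T,X)$, both with underlying set~$X$. Induction from the diagonal is a ring homomorphism $a\mapsto\tilde a$ from $B(T)$ to $B(T,T)$. For $y\in B(G,H)$, the composite $\tilde a\,y\,\tilde b$ is the product of $a\times b$ and $y$ in the ring $B(G\times H)$. If $\phi_i:T\to X_i$ are homomorphisms and $L=(\phi_1,\phi_2)(T)$, then
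\begin{equation}\label{span}
\phi_{1*}\,\tilde a\,\phi_2^*=\Ind_L^{X_1\times X_2}\Def^T_L\,a\,,
\end{equation}
as one checks on transitive $T$-sets.

Let $F=S_{H,V}$. An element $y\in kB(H,H)$ acts on $V$ as $\sum_{\alpha\in\Out(H)}y_\alpha\,\alpha$, where $y_\alpha$ is the coefficient of $\Iso_\alpha$ in~$y$. By simplicity, $F$ is generated by any of its non-zero elements. Since $F$ vanishes on groups smaller than~$H$, it follows that $F(G)$ is spanned by the subspaces $\Ind_R^G\,\psi^*V$, where $R\leq G$ and $\psi:R\to H$ is surjective, and that no non-zero element of $F(G)$ is killed by all the maps $\psi_*\Res_R^G$. For any group~$X$, we define the {\it top part\/}
$$F^\circ(X)=\tilde f_X\,F(X)\,.$$
It is a $k\Out(X)$-module, and $F^\circ(H)=V$.


\section{Deflation numbers}
\noindent
We first need a vanishing result. For $M=X$, it follows from a theorem of Baumann (see \cite{Ba} and~\cite{Bo5}). The proof below is a cancellation argument with normalizers, in the spirit of~\cite{KR}.

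\begin{result}{Lemma}\label{Frattini}
Let $N\leq M$ be normal subgroups of $X$ such that $M/N$ is a $p$-group. If $m_{X,N}\neq0$, then $M=N\,O_p(M)$.
\end{result}

\pf
Let $YN=X$ and let $P$ be a Sylow $p$-subgroup of $Y\cap M$. Then $PN=M$. By the Frattini argument, $N_Y(P)N=X$ and there are $|Y:N_Y(P)|$ choices for~$P$. Hence $|Y|=\sum_P|N_Y(P)|$ and
$$|X|\,m_{X,N}=\sum_{(P,Z)}|Z|\sum_{Y\cap N_X(P)=Z}\mu(Y,X)\,,$$
where $ZN=X$ and $P$ is a normal Sylow $p$-subgroup of $Z\cap M$. Indeed, if $Y\cap N_X(P)=Z$, then $P$ is a Sylow subgroup of its normalizer in $Y\cap M$, hence of $Y\cap M$. By Weisner's theorem for the interval $[Z,X]$ (Corollary~3.9.3 in~\cite{St}), the inner sum is zero unless $N_X(P)=X$. So one of the subgroups $P$ is normal in~$X$.
\endpf

\begin{result}{Lemma}\label{p-kernel}
Let $K=O^p(X)$ and let $R\leq K$ be a normal $p$-subgroup of~$X$. Then either $m_{K,R}\equiv1$, or $m_{K,R}=m_{X,R}=0$.
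\end{result}

\pf
By multiplicativity, we can assume that $R$ is a minimal normal subgroup of~$X$. Then $R=A_1\times\cdots\times A_n$, where the $A_i$ are simple $\mathbb F_pK$-modules, all conjugate under~$X$. If $R\leq\Phi(K)$, then $m_{K,R}=1$. Otherwise $R\cap\Phi(K)=\un$, so $R$ has a complement in~$K$. As $K$ is $p$-perfect, the modules $A_i$ are then non-trivial. Counting complements, we get
$$m_{K,R}=\prod_{i=1}^n\bigl(1-|H^1(K/A_1\cdots A_i,\,A_i)|\bigr)\,.$$
Each factor is either 0 or congruent to~1. Suppose that the $i$-th factor is~0. Then $H^1(K/R,A_i)=0$ because inflation is injective on~$H^1$, and so $H^1(K/R,R)=0$. Thus $R$ permutes regularly its complements in~$K$. By the Frattini argument, taking normalizers is a bijection from these complements to the complements of $R$ in~$X$. There are $|R|$ of them, so $m_{X,R}=0$.
\endpf

\begin{result}{Proposition}\label{key}
Let $S\normal X$, let $K=O^p(X)$ and $S_0=S\cap K$. If $O_p(S_0)=\un$, then
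$$\nu(X,S)\equiv\nu(KS,S)=\frac{m_{K,S_0}}{|S:S_0\,C_S(K)|}\,.$$
In particular, the right hand side belongs to~$\OO$.
\end{result}

\pf
By (\ref{nu-cong}), we can assume that $X=KS$. Let $D=O_p(S)$. Then $D\cap K=\un$, so $KD=K\times D$. Since $C_S(K)$ is nilpotent and $S/S_0$ is a $p$-group, we have $S_0\,C_S(K)=S_0D$.

Suppose that $Y$ gives a non-zero term in~(\ref{nu}). Then $m_{Y,S_0}\neq0$, so $Y\cap S=S_0\,O_p(Y\cap S)$ by Lemma~\ref{Frattini}. Now $Y\cap S$ is subnormal in~$S$, hence $O_p(Y\cap S)\leq D$. Therefore $Y=K(Y\cap S)\leq KD$, and (\ref{nu}) gives
$$\nu(X,S)=\nu(K\times D,\,S_0\times D)\,/\,|X:KD|\,.$$
Comparing marks, we see that $f_{K\times D}$ is the inflation of~$e_K^K$. So the numerator is $m_{K,S_0}$, while the denominator is $|S:S_0D|$.
\endpf

Let $\AAA(K,S_0)$ be the group of automorphisms of $K$ which stabilize $S_0$ and induce the identity on $K/S_0$, modulo conjugations by elements of~$S_0$. In the situation of the proposition, $S$ maps to $\AAA(K,S_0)$ with kernel $S_0\,C_S(K)$.

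\begin{result}{Corollary}\label{Sylow}
If moreover $\nu(X,S)\not\equiv0$, then the image of $S$ in $\AAA(K,S_0)$ is a Sylow $p$-subgroup.
\end{result}

\pf
Let $Z$ be a Sylow $p$-subgroup of the group of automorphisms of $K$ inducing the identity on~$K/S_0$. Proposition~\ref{key}, applied to $S_0\rtimes Z\normal K\rtimes Z$, shows that $m_{K,S_0}/|\AAA(K,S_0)|\in\OO$. On the other hand, the image of $S$ is a $p$-group and $m_{K,S_0}$ divided by its order is a unit of~$\OO$.
\endpf


\section{A quotient of the Burnside algebra}
\noindent
For a normal subgroup $C$ of a group~$W$, write $|C\dom a|$ for the number of $C$-orbits of $a\in B(W)$, and define
$$\RR(W,C)=kB_p(W)\,\big/\,\{a\mid\,|C\dom(ab)|=0\hbox{ in $k$ for all }b\in kB_p(W)\}\,.$$
This algebra can be described by characters. Let $\II(W,C)$ be the set of pairs $(Q,\chi)$ such that $Q$ is a Sylow $p$-subgroup of~$W$ and $\chi$ is the character of a simple $\Q[Q\cap C]$-module which extends to a $\Q Q$-module, with $p\nmid\langle\chi,\chi\rangle$. If $a$ is a virtual $Q$-set or a virtual $\Q Q$-module, let $n_\chi(a)\in k$ be the multiplicity of $\chi$ in its restriction to $Q\cap C$. A virtual $\Q Q$-module is called {\it stable\/} if its character takes equal values on $W$-conjugate elements of~$Q$.

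\begin{result}{Proposition}\label{characters}
The maps $n_\chi$ embed $\RR(W,C)$ in the space $k[\II(W,C)/W]$ of $W$-invariant functions on $\II(W,C)$, compatibly with the automorphisms of the pair $(W,C)$. For a fixed Sylow $p$-subgroup~$Q$, the image is spanned by the functions $\chi\mapsto n_\chi(\psi)$ with $\psi$ stable. If $N_W(Q)$ controls fusion in~$Q$, then
$$\RR(W,C)\cong k[\II(W,C)/W]\,.$$
\end{result}

\pf
We use the Ritter--Segal theorem in the following form (Section~9.2 of~\cite{Bo2}): a non-trivial simple $\Q Q$-module has character $\Ind_S^Q1-\Ind_T^Q1$ for some subgroups $S<T$ with $|T:S|=p$. In particular, its dimension is $p-1$ times a power of~$p$.

Put $D=Q\cap C$. The elements $\Ind_Q^Wb$, for $b\in B(Q)$, span $B_p(W)$, and
$$|C\dom(a\cdot\Ind_Q^Wb)|=|W:QC|\,\langle a,b\rangle_D\,,$$
where the bracket is the scalar product of the permutation characters of~$D$. Thus $a$ is zero in $\RR(W,C)$ if and only if $\langle a,\psi\rangle_D=0$ in $k$ for every simple $\Q Q$-module~$\psi$. Let $\chi$ be a simple constituent of $\Res_D^Q\psi$. By Clifford's theorem,
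$$\langle a,\psi\rangle_D=\frac{\psi(1)}{\chi(1)}\,\langle\chi,\chi\rangle\,n_\chi(a)\,.$$
If $\chi$ is trivial, then $(Q,\chi)\in\II(W,C)$. Otherwise $\psi(1)/\chi(1)$ is a power of~$p$. So the coefficient of $n_\chi(a)$ is zero in $k$ unless $(Q,\chi)\in\II(W,C)$. For such a pair, it is non-zero when $\psi$ is an extension of~$\chi$. This proves the first assertion.

Restrictions of $W$-sets are stable. Conversely, on the $\OO$-lattice of stable elements, $\Res_Q^W\Ind_Q^W$ is multiplication by the permutation character of~$W/Q$. The values of this character on $Q$ are prime to~$p$, so this map is bijective. Hence every stable element comes from $\OO B_p(W)$. Finally, suppose that $N_W(Q)$ controls fusion and let $\psi$ extend~$\chi$. The sum of the conjugates of $\psi$ under the $p'$-group $N_W(Q)/Q$ is stable, and it yields a non-zero multiple of the characteristic function of the orbit of~$\chi$.
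\endpf

Now let $G$ and $\Gamma$ be any two groups, viewed as subgroups of $G\times\Gamma$. Consider the linear form $\epsilon(a)=|(G\dom a)^\Gamma|$ on $B(G\times\Gamma)$. Its value on $[(G\times\Gamma)/X]$ is 1 if $X$ projects onto~$\Gamma$, and 0 otherwise. We define
$$\FF_\Gamma(G)=kB(G\times\Gamma)\,\big/\,\{a\mid\epsilon(ab)=0\hbox{ for all }b\}\,.$$
This is a commutative algebra on which $\Out(\Gamma)$ acts. In characteristic zero, the ideals of the functor $G\mapsto kB(G\times\Gamma)$ were determined in~\cite{Bo4}.

For a $p$-perfect subgroup $K$ of $G\times\Gamma$, put $M=N_{G\times\Gamma}(K)$ and
$$K_1=K\cap G\,,\qquad M_1=M\cap G\,,\qquad C_1=\{g\in G\mid[g,K]\leq O_p(K_1)\}\,.$$
Note that $C_1\normal M$. We set
$$W_K=M/K\,,\qquad C_K=C_1K/K\,,\qquad\RR_K=\RR(W_K,C_K)\,.$$

\begin{result}{Definition}\label{admissible}
\rm The $p$-perfect subgroup $K$ of $G\times\Gamma$ is {\it admissible\/} if
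\begin{enumerate}
\item $K$ projects onto $O^p(\Gamma)$ and $M$ projects onto~$\Gamma$,
\item the rational numbers $m_{K,K_1}$ and $|M_1:K_1C_1|$ have the same $p$-adic valuation (in particular $m_{K,K_1}\neq0$).
\end{enumerate}
\end{result}

\begin{result}{Theorem}\label{quotient}
The fixed point maps $f_K^{G\times\Gamma}\,kB(G\times\Gamma)\to kB_p(W_K)$ induce an isomorphism
$$\FF_\Gamma(G)\cong\prod_K\RR_K\,,$$
where $K$ runs over the admissible subgroups of $G\times\Gamma$ up to conjugation.
\end{result}

\pf
Fix a $p$-perfect subgroup $K$, and write $W=W_K$ and $C=C_K$. By Lemma~\ref{Dress}, $\epsilon$ induces a linear form $\epsilon_K$ on $\OO B_p(W)$. We have to find the largest ideal of $kB_p(W)$ on which $\epsilon_K$ vanishes. If condition~1 fails, no subgroup $X$ with $O^p(X)=K$ projects onto~$\Gamma$, so $\epsilon_K=0$. From now on we assume condition~1.

Let $R=O_p(K_1)$ and use bars for quotients by~$R$. Let $\sur\epsilon$ be the linear form on $\OO B(\sur M)$ whose value on $[\sur M/Y]$ is 1 if $Y$ projects onto~$\Gamma$, and 0 otherwise. By Frobenius reciprocity,
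$$\epsilon_K(a)=\sur\epsilon\bigl(\Def^M_{\sur M}(f_K^M)\cdot\Inf_W^{\sur M}a\bigr)\,.$$
Since $f_K^M$ is a linear combination of elements $\Ind_X^Mf_X$ with $O^p(X)=K$, its deflation lies in $f_{\sur K}^{\sur M}\,\OO B(\sur M)$. So it is equal to $f_{\sur K}^{\sur M}\cdot\Inf_W^{\sur M}u$ for some $u\in\OO B_p(W)$, and
$$\epsilon_K(a)=\sur\epsilon_K(ua)\,,\qquad\hbox{where}\quad\sur\epsilon_K(b)=\sur\epsilon\bigl(f_{\sur K}^{\sur M}\cdot\Inf_W^{\sur M}b\bigr)\,.$$
The mark of $u$ at a $p$-subgroup $X/K$ is $\nu(X,R)=m_{X,R}$. Apply Lemma~\ref{p-kernel}. If $m_{K,R}=0$, then $u=0$ and $K$ is not admissible. Otherwise all these marks are congruent to~1, so $u$ is invertible, and $\epsilon_K$ and $\sur\epsilon_K$ vanish on the same ideals. In this case $m_{K,K_1}$ and $m_{\sur K,\sur K_1}$ have the same valuation. Put
$$\theta=m_{\sur K,\sur K_1}\,/\,|M_1:K_1C_1|\,.$$

Let $Q=X/K$ be a $p$-subgroup of~$W$ and let $S=X\cap G$. Suppose that $X$ projects onto~$\Gamma$. Then $\sur\epsilon_K([W/Q])=\nu(\sur X,\sur S)$. We have $\sur S\cap\sur K=\sur K_1$, $O_p(\sur K_1)=\un$ and $C_{\sur S}(\sur K)=\sur{S\cap C_1}$. So Proposition~\ref{key} gives
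$$\sur\epsilon_K([W/Q])\equiv\frac{m_{\sur K,\sur K_1}}{|SC_1:K_1C_1|}=\theta\,|M_1:SC_1|=\theta\,|W:QC|\,,$$
where the last equality holds because $M=M_1X$. By condition~1, this applies to a Sylow $p$-subgroup~$Q$, whence $\theta\in\OO$. If $X$ does not project onto~$\Gamma$, then $\sur\epsilon_K([W/Q])=0$, and $|W:QC|$ is divisible by the non-trivial power $|M:M_1X|$ of~$p$. Therefore
$$\sur\epsilon_K(b)\equiv\theta\,|C\dom b|\qquad\hbox{for all }b\in\OO B_p(W)\,.$$
The factor of $\FF_\Gamma(G)$ indexed by $K$ is thus $\RR(W,C)$ if $\theta$ is a unit, and zero otherwise.
\endpf


\section{Anchors}
\noindent
Let $F=S_{H,V}$. A subgroup $L$ of $\Gamma\times\Gamma$ is called {\it full\/} if both of its projections contain $O^p(\Gamma)$. For any $L\leq\Gamma\times\Gamma$, with projections $\pi_1$ and~$\pi_2$, we put
$$\langle L\rangle=\Ind_L^{\Gamma\times\Gamma}f_L=\pi_{1*}\,\tilde f_L\,\pi_2^*\;\in\;\OO B(\Gamma,\Gamma)\,.$$

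\begin{result}{Definition}
\rm An {\it anchor\/} of $F$ is a pair $(\Gamma,U)$ such that $p\nmid|Z(\Gamma)|$, $U=F^\circ(\Gamma)\neq0$, and $\langle L\rangle\,U=0$ for every full subgroup $L$ of $\Gamma\times\Gamma$ which is not the graph of an automorphism.
\end{result}

\begin{result}{Proposition}\label{trace}
Let $(\Gamma,U)$ be an anchor of~$F$. Then $U$ is a simple $k\Out(\Gamma)$-module, and for every group~$G$ there is an isomorphism of $kB(G)$-modules
$$F(G)\cong\Tr_1^{\Out(\Gamma)}\bigl(\FF_\Gamma(G)\otimes U\bigr)\,.$$
\end{result}

\pf
Write $f=\tilde f_\Gamma$. We claim that, for $y\in kB(\Gamma,\Gamma)$ and $u\in U$,
\begin{equation}\label{marks}
f\,y\,u=\frac1{|Z(\Gamma)|}\sum_{\alpha\in\Out(\Gamma)}|y^{\Delta_\alpha}|\;\alpha u\,.
\end{equation}
By Lemma~\ref{Dress}, we can take $y=\langle L\rangle$. Comparing marks, we see that $f\langle L\rangle f$ is $\langle L\rangle$ if $L$ is full and zero otherwise. If $L=\Delta_\beta$, both sides of (\ref{marks}) are equal to~$\beta u$. If $L$ is not a graph, the left side is zero, and we show that $|y^{\Delta_\alpha}|=0$. Otherwise, after conjugation, we have $O^p(L)\leq\Delta_\alpha\leq L$, so $L=(N\times\un)\Delta_\alpha$ with $N\normal\Gamma$. The normal subgroup $N\times\un$ of $L$ meets $O^p(L)$ trivially. Hence $N$ is a $p$-group centralizing $O^p(\Gamma)$, and $N=\un$ by~(\ref{centre}), a contradiction. This proves the claim. Since $U$ is a simple $f\,kB(\Gamma,\Gamma)f$-module, it is a simple $k\Out(\Gamma)$-module.

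By simplicity of~$F$, the map $kB(G,\Gamma)\otimes U\to F(G)$ is surjective, and $\sum_ia_i\otimes u_i$ is in its kernel if and only if $\sum_if\,b\op a_i\,u_i=0$ for all $b\in kB(G,\Gamma)$. Let $\alpha*a=a\,\Iso_\alpha^{-1}$, which is the natural action of $\Out(\Gamma)$ on $B(G\times\Gamma)$. The biset $b\op a$ is the set of $G$-orbits of the product of $b$ and~$a$, so
$$|(b\op a)^{\Delta_\alpha}|=\epsilon\bigl(b\cdot(\alpha*a)\bigr)\,.$$
By (\ref{marks}), the condition is therefore that $\sum_i\sum_\alpha(\alpha*a_i)\otimes\alpha u_i$ is zero in $\FF_\Gamma(G)\otimes U$. So the surjections from $kB(G,\Gamma)\otimes U$ to the two sides have the same kernel.
\endpf

For $N\normal H$, let $\Out_N(H)$ be the image in $\Out(H)$ of the group of automorphisms which stabilize $N$ and induce the identity on~$H/N$.

\begin{result}{Definition}\label{reduced}
\rm The pair $(H,V)$ is {\it $p$-reduced\/} if $p\nmid|Z(H)|$ and $\Tr_1^{\Out_N(H)}(V)=0$ for every minimal normal subgroup $N$ of $H$ which is a $p$-group.
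\end{result}

If $O_p(H)=\un$, then $(H,V)$ is $p$-reduced for every~$V$. We are going to show that $F$ has an anchor whenever $(H,V)$ is $p$-reduced. This requires two lemmas.

\begin{result}{Lemma}\label{test}
Let $\pi_i:L\to X_i$, for $i=1,2$, be homomorphisms such that $\pi_{1*}\tilde f_L\pi_2^*$ is non-zero on $F(X_2)$. Then there are a subgroup $T$ with $O^p(L)\leq T\leq L$ and surjections $\phi_i:T\to H$, trivial on $T\cap\Ker\,\pi_i$, such that $\phi_{1*}\tilde f_T\phi_2^*$ is non-zero on~$V$.
\end{result}

\pf
By Section~2, there are $R_i\leq X_i$ and $\psi_i:R_i\to H$ such that $\psi_{1*}\Res_{R_1}^{X_1}\,\pi_{1*}\tilde f_L\pi_2^*\,\Ind_{R_2}^{X_2}\psi_2^*$ is non-zero on~$V$. By the Mackey formula, $\pi_i^*\,\Ind_{R_i}^{X_i}\psi_i^*$ is a sum of bisets $\Ind_{L_i}^L\theta_i^*$, where $\Ker\,\pi_i\leq L_i\leq L$ and $\theta_i:L_i\to H$ is trivial on $\Ker\,\pi_i$. By the Mackey formula again, $\theta_{1*}\Res^L_{L_1}\tilde f_L\,\Ind_{L_2}^L\theta_2^*$ is a sum of terms $\phi_{1*}\,\widetilde{\Res^L_Tf_L}\,\phi_2^*$, where $T=L_1\cap{}^xL_2$ for some $x\in L$, $\phi_1(t)=\theta_1(t)$ and $\phi_2(t)=\theta_2(x^{-1}tx)$. Such a term is zero on $V$ unless $T\geq O^p(L)$ and both $\phi_i$ are surjective.
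\endpf

The next lemma is a modular counterpart of the computation of the bilinear form in Section~3 of~\cite{Bo5}.

\begin{result}{Lemma}\label{pairing}
Assume that $p\nmid|Z(H)|$. Let $\phi_1,\phi_2:T\to H$ be surjections such that $y=\phi_{1*}\tilde f_T\phi_2^*$ is non-zero on~$V$.
\begin{enumerate}
\item $\nu(T,\,\Ker\,\phi_1\cap\Ker\,\phi_2)\not\equiv0$.
\item There are $\alpha\in\Aut(H)$ and $N_1\normal H$ such that $\phi_1$ and $\alpha\phi_2$ agree modulo $N_1$ on $O^p(T)$. Moreover, $N_1$ is a product of minimal normal subgroups $N$ of $H$ with $\Tr_1^{\Out_N(H)}(V)\neq0$.
\end{enumerate}
\end{result}

\pf
Let $L=(\phi_1,\phi_2)(T)$ and $L_0=O^p(L)=(\phi_1,\phi_2)(O^p(T))$. Define $N_1\normal H$ by $N_1\times\un=L_0\cap(H\times\un)$. The subgroups of $H\times H$ containing $\Delta_\alpha$ are the groups $M(N,\alpha)=(N\times\un)\Delta_\alpha$ with $N\normal H$. So (\ref{coefficient}) gives
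\begin{equation}\label{y-alpha}
y_\alpha=\frac1{|Z(H)|}\sum_{N\normal H}\mu_H(\un,N)\,|y^{M(N,\alpha)}|\,,
\end{equation}
where $\mu_H$ is the M\"obius function of the lattice of normal subgroups of~$H$. Some term in one of these sums is non-zero modulo~$p$. By (\ref{span}), the marks of $y$ are sums of marks of $\Def^T_Lf_T$, so (1) follows from~(\ref{nu-cong}).

If $|y^{M(N,\alpha)}|\neq0$, then $L_0\leq M(N,\alpha)\leq L$, after changing $\alpha$ by an inner automorphism. This has two consequences. First $N_1\leq N$. Secondly $L_0$ contains $O^p(\Delta_\alpha)$, so $L_0=(N_1\times\un)\,O^p(\Delta_\alpha)$, which is the required congruence between $\phi_1$ and~$\alpha\phi_2$. If also $\mu_H(\un,N)\neq0$, then $N$ is a product of minimal normal subgroups of~$H$, and hence so is~$N_1$.

Since only the subgroups $N\geq N_1$ contribute to~(\ref{y-alpha}), we have $y_{\beta\alpha}=y_\alpha$ for all $\beta\in\Out_{N_1}(H)$. Thus $yV\subseteq\Tr_1^{\Out_{N_1}(H)}(V)\subseteq\Tr_1^{\Out_N(H)}(V)$ for every normal subgroup $N$ of $H$ contained in~$N_1$. This proves~(2).
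\endpf

\begin{result}{Theorem}\label{existence}
If $(H,V)$ is $p$-reduced, then $S_{H,V}$ has an anchor $(\Gamma,U)$, with $|\Gamma|$ bounded in terms of $|H|$ and~$p$.
\end{result}

\pf
For a group~$K$, let $J(K)$ be the product of those minimal normal subgroups of $K$ which are not $p$-groups. A normal subgroup of $K$ contained in $J(K)$ is a direct product of such subgroups, and has no non-trivial normal $p$-subgroup. Put $H_0=O^p(H)$. Let $\XX$ be the class of groups $X$ with the following properties, where $K=O^p(X)$:
\begin{enumerate}
\item[a)] $p\nmid|Z(X)|$ and the exponent of $X$ divides the exponent of~$H$,
\item[b)] $K$ is a subdirect product of copies of~$H_0$, and $|K:J(K)|\leq|H_0:J(H_0)|$.
\end{enumerate}
A surjection $\phi:K\to H_0$ maps $J(K)$ into $J(H_0)$. So, for $X\in\XX$, we have
\begin{equation}\label{socle}
J(K)=\phi^{-1}(J(H_0))\qquad\hbox{for every surjection }\phi:K\to H_0\,.
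\end{equation}
Let $\XX_F$ be the class of all $X\in\XX$ with $F^\circ(X)\neq0$. It contains~$H$.

\medskip\noindent
{\it Step 1. The groups in $\XX_F$ have bounded order.}
Let $X\in\XX_F$ and $K=O^p(X)$. Lemma~\ref{test}, with $\pi_1=\pi_2={\rm id}_X$, gives $T\geq K$ and $\phi_1,\phi_2:T\to H$. Put $S=\Ker\,\phi_1\cap\Ker\,\phi_2$ and $S_0=S\cap K$. Then $|K:S_0|\leq|H|^2$, and $S_0\leq J(K)$ by~(\ref{socle}). Hence $O_p(S_0)=\un$. By Lemma~\ref{pairing} and Corollary~\ref{Sylow}, a Sylow $p$-subgroup of $\AAA(K,S_0)$ is a quotient of~$S$. Let $q$ be the least power of $p$ exceeding the exponent of~$H$. Then $\AAA(K,S_0)$ has no element of order~$q$.

Write $S_0=N_1\times\cdots\times N_s$, with each $N_i$ minimal normal in~$K$. By b), each $N_i$ embeds in~$H_0$. The group $K$ is the fibre product over $K/S_0$ of the groups $K/\prod_{j\neq i}N_j$, whose orders are at most~$|H|^3$. Up to isomorphism over~$K/S_0$, the number of possibilities for these groups is bounded in terms of~$|H|$. If $q$ of them were isomorphic over $K/S_0$, a cyclic permutation of the corresponding factors would be an automorphism of $K$ of order~$q$, trivial on $K/S_0$ and permuting $q$ of the subgroups $N_i$ cyclically. Inner automorphisms stabilize each~$N_i$, so its class in $\AAA(K,S_0)$ would have order~$q$. Thus $s$ is bounded, and so is~$|K|$. Finally, $X/K$ embeds in $\Out(K)$ by~(\ref{centre}).

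\medskip\noindent
{\it Step 2. Let $\Gamma\in\XX$ and let $L\leq\Gamma\times\Gamma$ be a full subgroup such that $\langle L\rangle$ is non-zero on $F(\Gamma)$. Then $L\in\XX_F$.}
Put $\Gamma_0=O^p(\Gamma)$ and $L_0=O^p(L)$. Both projections $\pi_i:L_0\to\Gamma_0$ are surjective, so $L_0$ is a subdirect product of copies of~$H_0$ and $C_L(L_0)\leq C_\Gamma(\Gamma_0)\times C_\Gamma(\Gamma_0)$. By (\ref{centre}), $L$ satisfies~a). Also $F^\circ(L)\neq0$, since $\langle L\rangle$ factors through~$\tilde f_L$. It remains to bound the index of $J(L_0)$.

Take $T$, $\phi_1$, $\phi_2$ as in Lemma~\ref{test}, and restrict all four maps $\pi_i$, $\phi_i$ to~$L_0$. Then $\phi_i:L_0\to H_0$ is surjective and factors through~$\pi_i$, so $\phi_i^{-1}(J(H_0))=\pi_i^{-1}(J(\Gamma_0))$ by~(\ref{socle}). As $(H,V)$ is $p$-reduced, the subgroup $N_1$ of Lemma~\ref{pairing} is a product of minimal normal subgroups of $H$ which are not $p$-groups. Each of them lies in $H_0$ and is a product of minimal normal subgroups of~$H_0$. Hence $N_1\leq J(H_0)$, and therefore $\phi_1^{-1}(J(H_0))=\phi_2^{-1}(J(H_0))$. Call this subgroup~$J$.

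Then $J$ has index $|H_0:J(H_0)|$ in $L_0$ and is a subdirect product of two copies of~$J(\Gamma_0)$. So there are normal subgroups $J_1,\ldots,J_r$ of $L_0$ contained in~$J$, with trivial intersection, such that each $J/J_i$ is a chief factor of $L_0$ and is not a $p$-group. If $r$ is minimal, $J$ is the direct product of the minimal normal subgroups $J\cap\bigcap_{j\neq i}J_j\cong J/J_i$. Thus $J\leq J(L_0)$, as required.

\medskip\noindent
{\it Step 3.}
By Step 1, we can choose $\Gamma\in\XX_F$ with $|O^p(\Gamma)|$ maximal and, subject to this, with $|\Gamma|$ minimal. Let $U=F^\circ(\Gamma)$, and let $L$ be a full subgroup with $\langle L\rangle U\neq0$. By Step~2, $L\in\XX_F$. By maximality, both projections are injective on~$O^p(L)$. Their kernels in $L$ are then $p$-groups centralizing $O^p(L)$, hence are trivial by~(\ref{centre}). By minimality, both projections $L\to\Gamma$ are bijective. So $L$ is the graph of an automorphism and $(\Gamma,U)$ is an anchor.
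\endpf

The proof also shows how to find an anchor: it is enough to compute $F^\circ(X)$ for the groups $X\in\XX$ whose order is below the bound of Step~1.


\section{A closed formula for the evaluations}
\noindent
The group $G\times\Aut(\Gamma)$ acts on the set of admissible subgroups of $G\times\Gamma$. Let $A_K$ be the image in $\Out(\Gamma)$ of the stabilizer of~$K$. This stabilizer acts on the pair $(W_K,C_K)$, and the kernel of its map to $A_K$ acts by inner automorphisms. So $\RR_K$ is a $kA_K$-module.

\begin{result}{Theorem}\label{main}
Let $k$ be a field of characteristic $p>0$ and let $(H,V)$ be a $p$-reduced pair, for instance any pair with $O_p(H)=\un$. Then $S_{H,V}$ has an anchor $(\Gamma,U)$. For any such anchor and for every finite group~$G$,
$$S_{H,V}(G)\;\cong\;\bigoplus_K\Tr_1^{A_K}(\RR_K\otimes U)\,,$$
where $K$ runs over the admissible subgroups of $G\times\Gamma$ modulo $G\times\Aut(\Gamma)$.
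\end{result}

\pf
An anchor exists by Theorem~\ref{existence}. By Theorem~\ref{quotient}, the $k\Out(\Gamma)$-module $\FF_\Gamma(G)$ is the direct sum of the modules $\Ind_{A_K}^{\Out(\Gamma)}\RR_K$. Now apply Proposition~\ref{trace}, the tensor identity, and the isomorphism $\Tr_1^B(\Ind_A^BM)\cong\Tr_1^A(M)$, valid for any groups $A\leq B$ and any $kA$-module~$M$.
\endpf

\begin{result}{Corollary}\label{vanishing}
In this situation, $S_{H,V}(G)=0$ if and only if $\Tr_1^{A_K}(\RR_K\otimes U)=0$ for every admissible~$K$. If $\Tr_1^{A_K}(U)\neq0$ for some admissible~$K$, then $S_{H,V}(G)\neq0$.
\end{result}

\pf
Only the second assertion needs a proof. The algebra $kB_p(W_K)$ is local with residue field~$k$, and $\RR_K$ is a non-zero quotient of it. So $\RR_K=k\oplus{\rm Rad}(\RR_K)$ as a $kA_K$-module.
\endpf

When $\RR_K$ is a permutation module as in Proposition~\ref{characters}, the corresponding term is a sum of traces on $U$ alone. For the purpose of computing dimensions, we can always reduce to this case, by the method of~\cite{We}. A group $Y$ is {\it $p$-hypoelementary\/} if $Y/O_p(Y)$ is cyclic. For a $p$-perfect subgroup $L$ of~$G$, let ${\cal H}(L)$ be the set of all subgroups $Y$ such that $L\leq Y\leq N_G(L)$ and $Y/L$ is $p$-hypoelementary. Define integers $c_L(Y)$ by the equations
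$$\sum_{Y'\in{\cal H}(L),\;Y'\geq Y}c_L(Y')=1\qquad(Y\in{\cal H}(L))\,.$$
Let ${\cal T}(L,Y)$ be the set of triples $t=(K,Q,\chi)$, where $K$ is an admissible subgroup of $Y\times\Gamma$ with first projection~$L$, and $(Q,\chi)\in\II(W_K,C_K)$. Here $W_K$ and $C_K$ are computed in $Y\times\Gamma$. Let $A_t$ be the image in $\Out(\Gamma)$ of the stabilizer of $t$ in $Y\times\Aut(\Gamma)$.

\begin{result}{Theorem}\label{numerical}
With the assumptions of Theorem~\ref{main},
$$\dim S_{H,V}(G)=\sum_L\;\sum_{Y\in{\cal H}(L)}\frac{c_L(Y)}{|N_G(L):Y|}\;\sum_t\,\dim\Tr_1^{A_t}(U)\,,$$
where $L$ runs over the $p$-perfect subgroups of $G$ up to conjugation, and $t$ runs over ${\cal T}(L,Y)$ modulo $Y\times\Aut(\Gamma)$.
\end{result}

\pf
Let $F=S_{H,V}$. By Proposition~\ref{trace}, $\tilde f_L^GF(G)$ is the sum of the terms of Theorem~\ref{main} in which the first projection of $K$ is conjugate to~$L$. These terms depend only on $N_G(L)$. Hence $F(G)\cong\bigoplus_LM_L(N_G(L)/L)$, where
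$$M_L(Y/L)=\tilde f_L^YF(Y)\qquad(L\leq Y\leq N_G(L))\,.$$
This defines a Mackey functor $M_L$ for $W=N_G(L)/L$. By Lemma~\ref{Dress}, it is generated by transfers from $p$-subgroups, so $f_\un^W$ acts on it as the identity.

For a $W$-set $\Omega$, the space $M_L(\Omega)$ is therefore the space of morphisms to $M_L$ from the $f_\un^W$-component of the projective Mackey functor represented by~$\Omega$. This component is determined up to isomorphism by its value $k\Omega$ at the trivial subgroup (Theorem~12.7 and Corollary~12.8 in~\cite{TW}). By Conlon's theorem (Section~81B of~\cite{CR}), $k\Omega$ is determined by the marks of $\Omega$ at $p$-hypoelementary subgroups. The element $\sum_Yc_L(Y)\,|N_G(L):Y|^{-1}[N_G(L)/Y]$ has mark 1 at all these subgroups. Consequently
$$\dim M_L(W)=\sum_{Y\in{\cal H}(L)}\frac{c_L(Y)}{|N_G(L):Y|}\,\dim M_L(Y/L)\,.$$

Let $Y\in{\cal H}(L)$ and let $K\leq Y\times\Gamma$ be admissible with first projection~$L$. Put $K_2=K\cap\Gamma$, a normal subgroup of~$\Gamma$. The kernel $E$ of $W_K\to Y/L$ is isomorphic to $N_\Gamma(K)/K_2$. This group centralizes $O^p(\Gamma/K_2)$, so it is nilpotent. Thus $W_K/O_{p'}(E)$ has a normal Sylow $p$-subgroup, and a Sylow normalizer controls fusion in~$W_K$. By Proposition~\ref{characters}, $\RR_K$ is the permutation module on $\II(W_K,C_K)/W_K$. Theorem~\ref{main}, applied to~$Y$, now gives $M_L(Y/L)\cong\bigoplus_t\Tr_1^{A_t}(U)$.
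\endpf


\section{Some special cases}
\noindent
We call $V$ {\it primitive\/} if $\Tr_1^{\Out_N(H)}(V)=0$ for every minimal normal subgroup $N$ of~$H$. The terminology is modelled on the characteristic zero notion in~\cite{Bo1}. For a section $(T,S)$ of~$G$, let $C_G(T/S)$ be the group of all $g\in G$ with $[g,T]\leq S$. If $T/S$ is identified with~$H$, let $A_{T,S}$ be the image of $N_G(T,S)$ in $\Out(H)$.

\begin{result}{Proposition}\label{primitive}
Suppose that $p\nmid|Z(H)|$ and that $V$ is primitive. Then $(H,V)$ is an anchor of~$S_{H,V}$. If moreover $H$ is $p$-perfect, then
$$S_{H,V}(G)\cong\bigoplus_{(T,S)}\Tr_1^{A_{T,S}}\bigl(\RR(W_{T,S},C_{T,S})\otimes V\bigr)\,,$$
where $W_{T,S}=C_G(T/S)/S$ and $C_{T,S}=S\,C_G(T/O_p(S))/S$. The sum runs over the conjugacy classes of sections of $G$ such that $T/S\cong H$, $T$ is $p$-perfect, and $m_{T,S}$ has the same $p$-adic valuation as $|W_{T,S}:C_{T,S}|$.
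\end{result}

\pf
Let $L\leq H\times H$ be such that $\langle L\rangle V\neq0$. Both projections $L\to H$ are surjective. In Lemma~\ref{pairing} we have $N_1=\un$, so $O^p(L)$ is the graph of an automorphism of~$O^p(H)$. By (\ref{centre}), $L$ is then a graph. So $(H,V)$ is an anchor.

Suppose that $H$ is $p$-perfect and let $K\leq G\times H$ be admissible. If $K\cap H$ contains a minimal normal subgroup $N$ of~$H$, then $\Out_N(H)$ is contained in $A_K$ and acts trivially on~$\RR_K$, so $K$ contributes zero. Otherwise $K$ is the graph of a surjection $T\to H$, with $T\leq G$. If $S$ is its kernel, then $K_1=S$, $M_1=C_G(T/S)$, $M=KM_1$, $C_1=C_G(T/O_p(S))$ and $A_K=A_{T,S}$. Now apply Theorem~\ref{main}.
\endpf

Taking $H=\un$, we obtain the following result, which is due to Bouc \cite{Bo3} when $G$ is a $p$-group.

\begin{result}{Corollary}\label{trivial}
For every finite group~$G$,
$$S_{\un,k}(G)\cong\bigoplus_L\RR\bigl(N_G(L)/L,\;C_G(L)/L\bigr)\,,$$
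where $L$ runs over the conjugacy classes of cyclic $p'$-subgroups such that $N_G(L)/C_G(L)$ has index prime to $p$ in $\Aut(L)$.
\end{result}

Next we find an anchor whenever $H$ is a simple group other than~$C_p$. Anchors larger than $H$ already appear here.

\begin{result}{Proposition}\label{simple}
Let $H$ be a simple group, not of order~$p$. Then $V$ is primitive, unless $V=k$ and $p\nmid|\Out(H)|$. In this remaining case:
\begin{enumerate}
\item If $H$ is non-abelian, then $(H^p,k)$ is an anchor of $S_{H,k}$.
\item If $H=C_\ell$ and $e$ is the order of $\ell$ modulo~$p$, then $(C_\ell^{\,e+1},U)$ is an anchor of $S_{H,k}$, where $U$ is the augmentation submodule of the permutation module on the hyperplanes of $C_\ell^{\,e+1}$.
\end{enumerate}
\end{result}

\pf
The first assertion holds because $\Out_H(H)=\Out(H)$. Let $F=S_{H,k}$ and assume that $w=|\Out(H)|$ is prime to~$p$. A full subgroup of $H^r\times H^r$ which is not a graph is isomorphic to $H^s$ with $s>r$. So it suffices to find the largest $s$ such that $F^\circ(H^s)\neq0$, and to identify this module.

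Let $X=H^s$, so that $f_X=e_X^X$. By Section~2, $F^\circ(X)$ is isomorphic to the image of the matrix $(\phi_*\tilde f_X\psi^*)$, whose rows and columns are indexed by the kernels of the surjections $X\to H$. Put $d_i=m_{H^{i+1},H}$. By (\ref{span}) and (\ref{y-alpha}), the diagonal entries are $d_1d_2\cdots d_{s-1}$ and the other entries are $-w\,|Z(H)|^{-1}d_2\cdots d_{s-1}$.

Suppose that $H$ is non-abelian. The subgroups of $H^i\times H$ projecting onto $H^i$ are the groups $H^i\times B$ with $B\leq H$, and the graphs of the $i\,|\Aut(H)|$ surjections $H^i\to H$, which are maximal. Hence $d_i=m_{H,H}-iw=-iw$. All entries are equal to $(-w)^{s-1}(s-1)!$, so $F^\circ(H^s)$ is $k$ for $s\leq p$ and zero for $s>p$.

Suppose that $H=C_\ell$. Then $d_i=1-\ell^{\,i-1}$. For $s\geq2$, the diagonal entries are zero, and the others are non-zero if and only if $s\leq e+1$. Since $\ell\not\equiv1$, the number of hyperplanes of $C_\ell^{\,e+1}$ is congruent to~1. So the image of the matrix for $s=e+1$ is the augmentation submodule.
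\endpf

\begin{result}{Examples}
\rm (a) Let $G=H\rtimes Y$, where $H$ is a $p'$-group and $Y$ is a $p$-group, and let $V$ be primitive. Put $C=C_Y(H)$. By Propositions~\ref{primitive} and~\ref{characters},
$$S_{H,V}(G)\cong\bigoplus_\chi\Tr_1^{Y_\chi/C}(V)\,,$$
where $\chi$ runs over the $Y$-orbits of characters of simple $\Q C$-modules with $p\nmid\langle\chi,\chi\rangle$, and $Y_\chi$ is the stabilizer of~$\chi$. For $C=\un$, this is a case of Corollary~7.2 in~\cite{BST2}.

(b) In (a), take $p=2$, $H=C_3$, $V=k$, and let $Y$ be dihedral of order~8. If $C$ is cyclic of order~4, the evaluation is zero. If $C$ is a Klein four group, $Y$ exchanges two of its characters and the evaluation has dimension~1. In both cases, every section $(T,S)$ with $T/S\cong H$ satisfies $\Tr_1^{N_G(T,S)/T}(V)=0$. So these traces alone do not decide whether an evaluation vanishes.

(c) Let $p=2$. In Corollary~\ref{trivial} for $G=A_5$, the subgroups $L=\un$ and $L=C_3$ contribute 2 and~1, while $C_5$ does not occur. So $\dim S_{\un,k}(A_5)=3$. The trivial module of $\Out(A_5)$ is primitive, and Proposition~\ref{primitive} gives $\dim S_{A_5,k}(A_5\times A_5)=8$. Indeed, the sections $(A_5\times L,\,\un\times L)$ contribute~3, their mirror images contribute~3, and each of the two classes of diagonal subgroups contributes~1.
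\end{result}


\begin{thebibliography}{BST2}

\bibitem[Ba]{Ba}
M.~Baumann.
\newblock The composition factors of the functor of permutation modules,
\newblock {\em J. Algebra} 344 (2011), 284--295.

\bibitem[BD]{BD}
R.~Boltje, S.~Danz.
\newblock A ghost algebra of the double Burnside algebra in characteristic zero,
\newblock {\em J. Pure Appl. Algebra} 217 (2013), 608--635.

\bibitem[Bo1]{Bo1}
S.~Bouc.
\newblock Foncteurs d'ensembles munis d'une double action,
\newblock {\em J. Algebra} 183 (1996), 664--736.

\bibitem[Bo2]{Bo2}
S.~Bouc.
\newblock {\em Biset functors for finite groups},
\newblock Lecture Notes in Mathematics 1990, Springer, 2010.

\bibitem[Bo3]{Bo3}
S.~Bouc.
\newblock The functor of rational representations for $p$-groups,
\newblock {\em Adv. Math.} 186 (2004), 267--306.

\bibitem[Bo4]{Bo4}
S.~Bouc.
\newblock Relative $B$-groups,
\newblock arXiv:1903.07151.

\bibitem[Bo5]{Bo5}
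S.~Bouc.
\newblock Some simple biset functors,
\newblock arXiv:2105.07234.

\bibitem[BST1]{BST1}
S.~Bouc, R.~Stancu, J.~Th\'evenaz.
\newblock Simple biset functors and double Burnside ring,
\newblock {\em J. Pure Appl. Algebra} 217 (2013), 546--566.

\bibitem[BST2]{BST2}
S.~Bouc, R.~Stancu, J.~Th\'evenaz.
\newblock Vanishing evaluations of simple functors,
\newblock arXiv:1210.2487.

\bibitem[CR]{CR}
C.~W.~Curtis, I.~Reiner.
\newblock {\em Methods of representation theory}, Vol.~II,
\newblock Wiley, 1987.

\bibitem[Dr]{Dr}
A.~Dress.
\newblock A characterisation of solvable groups,
\newblock {\em Math. Z.} 110 (1969), 213--217.

\bibitem[Kn]{Kn}
F.~Knop.
\newblock Tensor envelopes of regular categories,
\newblock {\em Adv. Math.} 214 (2007), 571--617.

\bibitem[KR]{KR}
R.~Kn\"orr, G.~R.~Robinson.
\newblock Some remarks on a conjecture of Alperin,
\newblock {\em J. London Math. Soc.} 39 (1989), 48--60.

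\bibitem[Ro]{Ro}
B.~Rognerud.
\newblock Around evaluations of biset functors,
\newblock arXiv:1511.03314.

\bibitem[St]{St}
R.~P.~Stanley.
\newblock {\em Enumerative combinatorics}, Vol.~1, second edition,
\newblock Cambridge University Press, 2012.

\bibitem[TW]{TW}
J.~Th\'evenaz, P.~Webb.
\newblock The structure of Mackey functors,
\newblock {\em Trans. Amer. Math. Soc.} 347 (1995), 1865--1961.

\bibitem[We]{We}
P.~Webb.
\newblock A local method in group cohomology,
\newblock {\em Comment. Math. Helv.} 62 (1987), 135--167.

\end{thebibliography}
\end{document}
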